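\documentclass{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tr}{^{\mathsf T}}

\title{Enumeration of 3-connected bipartite planar maps\\ by colour classes and edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\paragraph{Abstract:}
We count rooted 3-connected bipartite planar maps with $i$ black vertices, $j$ white vertices and $n$ edges.
Their generating function is expressed through an explicit system of four equations.
We prove that its dominant singularity has exponent $3/2$ for all positive weights on the two colours.
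This gives an asymptotic formula of the form $c\,n^{-7/2}x^{-i}y^{-j}\rho^{-n}$ throughout the open triangle of possible densities $(i/n,j/n)$, as well as estimates by number of vertices and by number of faces.
These results extend the enumeration by edges due to Noy, Requil\'e and Ru\'e, and their proofs use no computer algebra.

\paragraph{R\'esum\'e:}
Nous comptons les cartes planaires enracin\'ees biparties 3-connexes ayant $i$ sommets noirs, $j$ sommets blancs et $n$ ar\^etes.
Leur s\'erie g\'en\'eratrice s'exprime \`a l'aide d'un syst\`eme explicite de quatre \'equations.
Nous montrons que sa singularit\'e dominante est d'exposant $3/2$ quels que soient les poids strictement positifs des deux couleurs.
Il en r\'esulte une formule asymptotique dans tout le triangle ouvert des densit\'es possibles, ainsi que des estimations selon le nombre de sommets ou de faces.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
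\section{Introduction}

By Steinitz's theorem, counting 3-connected planar maps amounts to counting convex polyhedra.
Tutte~\cite{T63} solved the rooted version of this problem when the size is the number of edges.
Mullin and Schellenberg~\cite{MS68} then found the generating function by vertices and faces, namely
\begin{equation}\label{eq:MS}
 x^2y^2\left(\frac1{1+x}+\frac1{1+y}-1-\frac{(1+r)^2(1+s)^2}{(1+r+s)^3}\right),
 \qquad r=x(1+s)^2,\quad s=y(1+r)^2.
\end{equation}
From it, Bender and Richmond~\cite{BR84} obtained the asymptotic number of rooted polyhedra for every ratio of vertices to faces in the interior of the possible range (see also~\cite{BW88}).

The bipartite case resisted much longer, because the 3-connected components of a bipartite graph need not be bipartite.
Noy, Requil\'e and Ru\'e~\cite{NRR24} overcame this by decomposing maps with an arbitrary 2-colouring, which had been counted by Bernardi and Bousquet-M\'elou~\cite{BBM11}.
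Using computer algebra, they showed that the series of rooted 3-connected bipartite maps by edges is algebraic of degree 26, and that its coefficients satisfy
\begin{equation}\label{eq:NRR}
 t_n\sim t\,n^{-5/2}\rho^{-n},\qquad \rho\approx0.41501.
\end{equation}
They also computed the minimal polynomials of the bicoloured series with a further variable for the total number of vertices.
These have about $10^7$ monomials, and no asymptotic result is derived from them.

We use the following conventions.
A \emph{map} is a connected multigraph embedded in the oriented sphere and rooted at a directed edge.
It is \emph{2-connected} if it is loopless, has no cut vertex and has at least two edges.
It is \emph{3-connected} if it is simple, has at least four vertices and stays connected when any two of them are removed.
A \emph{bicoloured} map has its vertices coloured black or white in an arbitrary way.
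A \emph{bipartite} map carries the proper colouring in which the root vertex is black.

\paragraph{From one variable to three.}

Let $t_{i,j,n}$ be the number of 3-connected bipartite maps with $i$ black vertices, $j$ white vertices and $n$ edges, and let
\[
 T(x,y,z)=\sum_{i,j,n} t_{i,j,n}\,x^iy^jz^n .
\]
Our first result is a bipartite counterpart of~\eqref{eq:MS}.
It involves four parameters $k,q,r,\bar r$.
Throughout the paper, a bar denotes the exchange of colours: it swaps $x$ with $y$ and $r$ with $\bar r$, and fixes $k$ and $q$.
Put
\begin{gather*}
 h=xr,\qquad f=x+h,\qquad g=q-h,\qquad m=\bar h+qr,\qquad \psi=1-rh-km,\qquad e=1-q+h+\bar h,\\
 \Theta=r^2h(3+r+h)+2kr\bigl((1+h)m+(1+r)^2q\bigr)+k^2\bigl((1+r)m+m^2+(1+r)^2q^2/x\bigr),\\
 \Xi=(1-\psi)(1-\bar\psi)+k(rh+\bar r\bar h)+2(1+k)qr\bar r+\frac{q(q+kg\bar g)}{xy}.
\end{gather*}

\begin{theorem}\label{th:exact}
Let $k,q,r,\bar r$ be the unique power series in $z$ without constant term such that
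\[
 r=\Theta,\qquad \bar r=\bar\Theta,\qquad q+h\bar h+k(k+2)g\bar g=k^2f\bar f,\qquad k=z+(1+k)\frac{\Xi}{\psi\bar\psi}.
\]
Then
\[
 T(x,y,z)=xyz\left(\frac{z}{1-xyz^2}-\frac{z^2}{1+z}-\frac{k\psi\bar\psi}{(1+k)e}\right)=x^4y^4z^{12}+\cdots.
\]
\end{theorem}

In a 3-connected bipartite map, vertices have degree at least three and faces have degree at least four.
By Euler's formula, $(i/n,j/n)$ therefore lies in the closure of the triangle
\[
 \mathcal T=\{(\mu_1,\mu_2)\colon \mu_1<1/3,\ \mu_2<1/3,\ \mu_1+\mu_2>1/2\}.
\]
Our main result covers all of $\mathcal T$.
For $x,y>0$, let $\rho(x,y)$ be the radius of convergence of $z\mapsto T(x,y,z)$, and write $\Psi(s_1,s_2)=-\log\rho(\ee^{s_1},\ee^{s_2})$.

\begin{theorem}\label{th:main}
\begin{enumerate}[label=(\roman*)]
\item The function $\Psi$ is analytic on $\mathbb R^2$, its Hessian $\Psi''$ is positive definite, and $\nabla\Psi$ is a diffeomorphism from $\mathbb R^2$ onto $\mathcal T$.
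\item There is a positive analytic function $t(x,y)$ such that, for all $x,y>0$,
\[
 [z^n]T(x,y,z)\sim t(x,y)\,n^{-5/2}\rho(x,y)^{-n}\qquad\text{as } n\to\infty.
\]
\item Uniformly for $(i/n,j/n)$ in any compact subset of $\mathcal T$,
\[
 t_{i,j,n}\sim\frac{t(x,y)}{2\pi\sqrt{\det\Psi''(\log x,\log y)}}\;n^{-7/2}\,x^{-i}y^{-j}\rho(x,y)^{-n}\qquad\text{as } n\to\infty,
\]
where $x$ and $y$ are defined by $\nabla\Psi(\log x,\log y)=(i/n,j/n)$.
\end{enumerate}
\end{theorem}

The estimate~\eqref{eq:NRR} is the case $x=y=1$ of (ii).
The theorem shows that no phase transition occurs as the density of edges or the balance between the colours varies.
The function $\rho$ is determined by one equation added to those of Theorem~\ref{th:exact}: a certain rational curve must have a cusp (Proposition~\ref{prop:radius}).

Instead of eliminating variables from the series of~\cite{BBM11}, we start from the enumeration of bipartite maps by vertex degrees~\cite{BMS02,E16,AB25}.
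This gives a rational parametrisation of the Ising model with a magnetic field on 3-connected maps, from which Theorem~\ref{th:exact} follows (Section~\ref{sec:exact}).
The difficulty in Theorem~\ref{th:main} is that removing the monochromatic edges from 3-connected maps requires negative weights on general maps.
The system of Theorem~\ref{th:exact} is not positive, so the usual theorems on positive systems do not apply.
In Section~\ref{sec:proof} we combine the geometry of the curve with a Perron--Frobenius argument for the linearised decomposition into 3-connected components.

In Section~\ref{sec:conclude} we deduce estimates by vertices and by faces.
The table compares the growth constants with those of related classes~\cite{T63,BR84,NRR24}; the entries in bold are new.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|ccc}
 3-connected maps & By edges & By vertices & By faces\\ \hline
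 Arbitrary & $4$ & $\approx 21.05$ & $\approx 21.05$\\
 Bipartite & $\approx2.40958$ & $\approx\mathbf{4.93}$ & $\approx\mathbf{8.217}$\\
 Bipartite cubic & $8/5$ & $(8/5)^{3/2}$ & $(8/5)^3$
\end{tabular}
\end{center}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Counting bicoloured 3-connected maps by colour classes}\label{sec:exact}

We first write the decompositions into 2- and 3-connected components with separate weights for the two colours.
We then introduce a rational curve and show that it solves them.

\subsection{Decomposing bicoloured maps}

Black is colour 1 and white is colour 2, and the bar exchanges these indices.
Vertices have weight $x$ or $y$ according to their colour, and $X=\mathrm{diag}(x,y)$.
Edge weights are given by a symmetric $2\times2$ matrix indexed by the colours of the endpoints.
We identify such a matrix $D$ with the triple $(D_{11},D_{12},D_{22})$.

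Let $H_{ij}(D)$ count 3-connected bicoloured maps with edge weights $D$ whose root edge goes from colour $i$ to colour $j$, where the root edge and its endpoints carry no weight.
Then
\begin{equation}\label{eq:TH}
 T(x,y,z)=xyz\,H_{12}(0,z,0).
\end{equation}
Let $\Phi(D)$ be the sum of the weights of all rooted 3-connected bicoloured maps, each divided by twice its number of edges.
Marking an edge gives
\begin{equation}\label{eq:gradient}
 \nabla\Phi=\bigl(\tfrac12x^2H_{11},\ xyH_{12},\ \tfrac12y^2H_{22}\bigr).
\end{equation}

Consider now arbitrary bicoloured maps with edge weights $Z$.
Let $W_n$ count those whose root vertex is black, has degree $n$ and carries no weight, so that $W_0=1$.
Put $W(s)=\sum_{n\ge0}W_ns^{-n-1}$ and $\hat G_1=W(1)$, and define $\hat G_2$ likewise with a white root vertex.
Inserting a map in every corner of a block amounts to giving its edges the weights $\hat E_{ij}=\hat G_i\hat G_jZ_{ij}$.
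Let $\hat D_{ij}$ count 2-connected maps with edge weights $\hat E$, with the same root conventions as $H_{ij}$.
We have
\begin{align}
 \hat G_1&=1+\hat E_{11}(1+x+x\hat D_{11})+y\hat E_{12}(1+\hat D_{12}),\label{eq:block}\\
 -W'(1)&=\hat G_1^2(1+\hat D_{11}),\qquad\qquad \hat G_1W_1=x\hat E_{11}+y\hat E_{12}.\label{eq:contract}
\end{align}
In~\eqref{eq:block}, the root block is empty, a loop, an isthmus or 2-connected.
Both sides of the first equation in~\eqref{eq:contract} count maps whose root edge joins two distinct black vertices, with no weight on this edge or its endpoints.
Indeed, such a map is obtained by splitting a root vertex of degree $n$ in one of $n+1$ ways.
The second equation follows by deleting a root vertex of degree one.

As in~\cite{T63,NRR24}, a 2-connected map is a digon, a series composition, a parallel composition, or a 3-connected map with 2-connected maps substituted for its non-root edges.
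Thus $\hat D=\hat E+D^{\rm s}+D^{\rm p}+H(\hat D)$, where $D^{\rm s}=(\hat D-D^{\rm s})X\hat D$ and $D^{\rm p}_{ij}=(\hat D_{ij}-D^{\rm p}_{ij})\hat D_{ij}$.
This gives
\begin{equation}\label{eq:network}
 \bigl(\hat D(I+X\hat D)^{-1}-\hat E\bigr)_{ij}=\frac{\hat D_{ij}^2}{1+\hat D_{ij}}+H_{ij}(\hat D).
\end{equation}

\subsection{A rational curve}

Let $\M$ be the hypersurface in the variables $(x,y,k,q,r,\bar r)$, with $xy\ne0$, defined by
\begin{equation}\label{eq:M}
 q+h\bar h+k(k+2)g\bar g=k^2f\bar f.
\end{equation}
It is irreducible: in the coordinates $(x,y,k,q,h,\bar h)$, its equation has degree one in $x$, with coprime coefficients.
Put
\[
 \kappa=\frac k{1+k},\qquad\theta=1-\kappa,\qquad \ell=h+kq.
\]
Since $qe+g\bar g=q+h\bar h$, Equation~\eqref{eq:M} is equivalent to
\begin{equation}\label{eq:M2}
 \theta^2qe+g\bar g=\kappa^2f\bar f.
\end{equation}
We define the following rational functions on $\M$, with $D_{22}$, $E_{22}$ and $\bar G$ given by symmetry:
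\begin{equation}\label{eq:DE}
\begin{gathered}
 D_{11}=\frac{r-\Theta}{\psi^2},\qquad D_{12}=k-(1+k)\frac{\Xi}{\psi\bar\psi},\qquad
 E_{11}=-\frac{g\psi^2}{ef},\qquad E_{12}=\frac{\kappa\psi\bar\psi}{e},\\
 G=1+E_{11}(1+x+xD_{11})+yE_{12}(1+D_{12}).
\end{gathered}
\end{equation}
By~\eqref{eq:M2}, the matrix $\Lambda=E^{-1}$ satisfies
\begin{equation}\label{eq:Lambda}
 \Lambda_{11}=\frac{f\bar g}{\theta^2q\psi^2},\qquad
 \Lambda_{12}=\frac{\kappa f\bar f}{\theta^2q\psi\bar\psi},\qquad
 \det\Lambda=-\frac{ef\bar f}{\theta^2q\psi^2\bar\psi^2}.
\end{equation}
Finally, let $u$ be a new variable with $\bar u=\kappa/u$, and set
\[
 a=\frac\psi f(1-u)\left(f+\frac gu-\frac{\theta q}{u-\kappa}\right),\qquad
 p=\frac1\psi\left(\frac f{1-u}+\frac eu+\frac{\bar g}{u-\kappa}\right).
\]
We regard $\bar a$ and $\bar p$ as functions of $u$ too, and a prime denotes $\partial/\partial u$.
All four functions have only simple poles, which lie in $\{0,\kappa,1,\infty\}$.

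\begin{lemma}\label{lem:curve}
On $\M$ we have $ap\to x-1$ as $u\to\infty$, and
\begin{gather}
 p=\frac xa+1+(1+D_{11})a+O(a^2)\qquad\text{as } u\to1,\label{eq:atone}\\
 a+E_{11}p+E_{12}\bar p=G.\label{eq:linear}
\end{gather}
\end{lemma}

\begin{proof}
The limit of $ap$ is $f-e-\bar g=x-1$.
Put $u=1-\theta w$, $\alpha_n=q-\theta^ng$ and $\beta_n=\theta^ne+\bar g$.
Then
\[
 a=\frac{\theta\psi}f(xw-\alpha_1w^2-\alpha_2w^3-\cdots),\qquad p=\frac1{\theta\psi}\Bigl(\frac fw+\beta_1+\beta_2w+\cdots\Bigr),
\]
so that
\begin{equation}\label{eq:expansion}
 \theta\psi\Bigl(p-\frac xa\Bigr)=\beta_1-(1+r)\alpha_1+\bigl(\beta_2-(1+r)(\alpha_2+\alpha_1^2/x)\bigr)w+O(w^2).
\end{equation}
Here $\alpha_1=\theta\ell$ and $\beta_n-(1+r)\alpha_n=\theta^n(1-rh)-(1-\theta^n)m$.
The latter equals $\theta\psi$ for $n=1$ and $\theta^2(\psi-k(1+k)m)$ for $n=2$.
Since $w\sim(1+r)a/(\theta\psi)$, Equation~\eqref{eq:atone} reduces to
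\begin{equation}\label{eq:D11}
 \psi^2(1+D_{11})=(1+r)\bigl(\psi-k(1+k)m-(1+r)\ell^2/x\bigr).
\end{equation}
Subtracting $\psi^2$ from the right-hand side and collecting powers of $k$ gives $r-\Theta$, as required.

The left-hand side of~\eqref{eq:linear}, multiplied by $ef/\psi$, is
\[
 e(1-u)\Bigl(f+\frac gu-\frac{\theta q}{u-\kappa}\Bigr)-g\Bigl(\frac f{1-u}+\frac eu+\frac{\bar g}{u-\kappa}\Bigr)+f\Bigl(\frac{\kappa\bar fu}{u-\kappa}+eu+\frac{gu}{1-u}\Bigr).
\]
The poles at $0$, $1$ and $\infty$ cancel, and the residue at $\kappa$ vanishes by~\eqref{eq:M2}.
So the left-hand side of~\eqref{eq:linear} is constant.
As $u\to1$ we have
\[
 \kappa\bar\psi\bar p=\frac{g\psi}f\,\frac xa+k\bar f+e-g-\frac{g\ell}x+O(w),
\]
hence this constant is $E_{11}+\psi(k\bar f+e-g-g\ell/x)/e$.
By~\eqref{eq:D11} and the relation $\psi+(1+r)\ell=1+h+k\bar g$, it equals $G$ if and only if
\[
 ky(\psi\bar\psi-\Xi)=k\bar f\psi-e(1-\psi)-k(1+k)gm-\frac{g\ell}x(1+h+k\bar g).
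\]
Let $S=kf\bar f-(1+k)g\bar g$.
By~\eqref{eq:M},
\begin{equation}\label{eq:S}
 kS=q+h\bar h+kg\bar g=eh+g(1+h+k\bar g).
\end{equation}
As $1-\psi=k\bar h+h\ell/x$, the required identity becomes
\[
 xy(\psi\bar\psi-\Xi)=x\bar f\psi-xe\bar h-(1+k)xgm-\ell S.
\]
Expand both sides.
Each is equal to
\[
 xy-kxy(h+\bar h)-(1+k)(yh^2+x\bar h^2)-kq(yh+x\bar h)-(1+2k)qh\bar h
\]
minus a last term, which is $q(q+h\bar h+kg\bar g)$ on the left and $kqS$ on the right.
These agree by~\eqref{eq:S}.
\end{proof}

\subsection{Solving the decomposition}

\paragraph{Bipartite maps with weights on degrees.}

We use the following form of the solution of the two-matrix model.
It goes back to Eynard~\cite[Theorem 8.3.1]{E16}, and is proved without a bound on the degrees by Albenque and Bouttier (see~\cite[Section 1.3]{AB25}).
We state it for the dual maps, with the edge weight made explicit.

\begin{proposition}[\cite{E16,AB25}]\label{prop:cited}
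Let $\K$ be a field of characteristic zero, let $0\ne\tau\in k\K[[k]]$, and let $V(s)=\sum_{n\ge1}V_ns^{n-1}$ and $\bar V(s)=\sum_{n\ge1}\bar V_ns^{n-1}$ have coefficients in $\K[[k]]$.
Give bipartite maps a weight $\tau$ per edge, $V_n$ per non-root black vertex of degree $n$, and $\bar V_n$ per white vertex of degree $n$.
Let $W(s)=\sum_{n\ge0}W_ns^{-n-1}$, where $W_n$ counts those with root degree $n$.
In $\K((u))[[k]]$ there is a unique pair
\[
 A\in u+ku\,\K[u^{-1}][[k]],\qquad B\in\tau\bigl(u^{-1}+\K[[u,k]]\bigr)
\]
such that $A-\tau\bar V(B)=u+O(u^2)$ and $B/\tau-V(A)$ contains only negative powers of $u$.
This pair satisfies $W(A)=B/\tau-V(A)$.
\end{proposition}

\paragraph{The parametrisation.}

Define on $\M$
\begin{equation}\label{eq:R}
 R=D(I+XD)^{-1}-E,\qquad \gamma=1+E_{11}(1+xD_{11})+yE_{12}D_{12}.
\end{equation}
By the \emph{origin} we mean the point $k=q=r=\bar r=0$.
Near it, \eqref{eq:M} defines $q$ as a power series in $k,r,\bar r$, and $D=(r,k,\bar r)$ up to terms of higher order.

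\begin{proposition}\label{prop:param}
As power series in $k,r,\bar r$,
\begin{equation}\label{eq:RH}
 R_{ij}=\frac{D_{ij}^2}{1+D_{ij}}+H_{ij}(D).
\end{equation}
Moreover, on $\M$,
\begin{equation}\label{eq:atinfty}
 p=\frac{x-1}a-\frac\gamma{a^2}+O(a^{-3})\qquad\text{as } u\to\infty.
\end{equation}
\end{proposition}

\begin{proof}
Substitute $r=k^2r_0$ and $\bar r=k^2\bar r_0$, which loses no information, and take $\K=\mathbb Q(x,y,r_0,\bar r_0)$.
Then $q=xyk^2+O(k^3)$ and $G=1+O(k)$.
Set
\[
 \tau=\frac1{G\bar G\Lambda_{12}},\qquad \lambda=G^2\Lambda_{11},\qquad V(s)=\frac x{1-s}-\lambda s,\qquad A=1-\frac aG,\qquad B=1-\frac{\bar a}{\bar G}.
\]
By~\eqref{eq:Lambda}, we have $\tau=k+O(k^2)$ and $\lambda\in\K[[k]]$.
Equation~\eqref{eq:linear} and its conjugate give
\[
 B/\tau-V(A)=G(p-x/a),\qquad A/\tau-\bar V(B)=\bar G(\bar p-y/\bar a).
\]

We check the conditions of Proposition~\ref{prop:cited}.
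First, $a/(1-u)\in1+k\K[u^{-1}][[k]]$.
Hence $(1-u)(p-x/a)$ lies in $\K[u^{-1}][[k]]$, and it vanishes at $u=1$ by~\eqref{eq:atone}.
So $p-x/a$ contains only negative powers of $u$.
Second, $\bar a/(1-\kappa/u)$ lies in $1+k\K[[u,k]]$ and equals $\bar\psi$ at $u=0$.
Hence $(1-\kappa/u)(\bar p-y/\bar a)$ lies in $k^{-1}\K[[u,k]]$.
By Lemma~\ref{lem:curve}, it vanishes at $u=\kappa$ and equals $-1/\bar\psi$ at $u=0$.
So $\bar p-y/\bar a=u/(\kappa\bar\psi)+O(u^2)$.
Since $[u^{-1}]B=\kappa\bar\psi/\bar G$, all the conditions hold in the rescaled variable $\tau\bar Gu/(\kappa\bar\psi)=(1+O(k))u$.
Therefore
\begin{equation}\label{eq:W}
 W(1-a/G)=G(p-x/a)\qquad\text{in } \K[u^{-1}][[k]].
\end{equation}

Following~\cite{BMS02}, we view $-\lambda$ and $-\bar\lambda$ as the weights of special vertices of degree two, and erase these vertices.
What remains is an arbitrary bicoloured map with vertex weights $x$ and $y$.
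Summing over the chains of special vertices, its edge weights are
\[
 Z=\begin{pmatrix}\lambda&1/\tau\\1/\tau&\bar\lambda\end{pmatrix}^{-1}=\mathrm{diag}(G,\bar G)^{-1}\,E\,\mathrm{diag}(G,\bar G)^{-1}.
\]
Expanding~\eqref{eq:W} at $u=1$ gives $W(1)=G$ and $-W'(1)=G^2(1+D_{11})$, and the same holds with the colours exchanged.
Thus $\hat E=E$.
Equation~\eqref{eq:contract} then gives $\hat D_{ii}=D_{ii}$, and~\eqref{eq:block} gives $\hat D_{12}=D_{12}$.
Now~\eqref{eq:RH} is~\eqref{eq:network}.

Expanding~\eqref{eq:W} at $u=\infty$ gives~\eqref{eq:atinfty}, because $G(1-W_1)=\gamma$ by~\eqref{eq:contract}.
This amounts to identities between rational functions, so it holds on the irreducible variety $\M$.
\end{proof}

The system in Theorem~\ref{th:exact} consists of~\eqref{eq:M} and $D=(0,z,0)$.
It has a unique solution without constant term, since $D$ is invertible at the origin.
Theorem~\ref{th:exact} follows from~\eqref{eq:TH}, \eqref{eq:R} and~\eqref{eq:RH}.
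\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

We follow the solution of Theorem~\ref{th:exact} as $z$ increases, and show that it is analytic until the curve $u\mapsto(a,\bar a)$ acquires a cusp.
We then determine the singularity at that point and exclude other dominant singularities.
The link between cusps and critical behaviour, and the use of the form $\Omega$ below to describe deformations of a curve, come from the theory of matrix models~\cite{EO07,E16}.

\subsection{Cusps and deformations of the curve}

A real point of $\M$ is \emph{admissible} if $x,y,k,r,\bar r,g,\bar g,\psi,\bar\psi$ are all positive.
Then $q>0$, and $D$, $\Lambda$ and $\gamma$ are analytic near this point (for $\gamma$, use~\eqref{eq:atinfty}).
The sign of $e$ is not prescribed.
We can take $(x,y,k,r,\bar r)$ as local coordinates, and by~\eqref{eq:M} and~\eqref{eq:S},
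\begin{equation}\label{eq:dq}
 \frac{\partial q}{\partial k}=\frac{2S}{1+k(k+2)(g+\bar g)}>0.
\end{equation}

\paragraph{The zeros of $a'$ and $\bar a'$.}

At an admissible point,
\[
 \frac f\psi\,a=-fu+\frac gu-\frac{\theta^2q}{u-\kappa}+\text{const}.
\]
In the variable $v=\kappa/u$, the zeros of $a'$ are the roots of the quartic $(\kappa^2f+gv^2)(1-v)^2-\theta^2qv^2$.
Its signs at $0$, $1$ and $\infty$ show that it has roots $v_1\in(0,1)$ and $v_2>1$.
The four roots have a positive product and satisfy $\sum v_i=\sum v_i^{-1}=2$.
Thus $v_3v_4>0$ and $(v_3+v_4)(1+1/(v_3v_4))<0$, so $v_3$ and $v_4$ have negative real parts.

It follows that $a'$ has a simple zero in $(0,\kappa)$, a simple zero $u_1>\kappa$, and two zeros with negative real part.
By symmetry, $\bar a'$ has a simple zero $u_2\in(0,1)$, a simple zero in $(1,\infty)$, and two zeros with negative real part.
We call the admissible point \emph{subcritical} if $u_1<u_2$, and \emph{critical} if $u_1=u_2$.

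\begin{lemma}\label{lem:cusp}
At a subcritical or critical point we have $\kappa^2f\bar f>h\bar h$.
In the subcritical case, $a'$ and $\bar a'$ have no common zero.
In the critical case, their only common zero is $u_1$, and $a'''/a''\ne\bar a'''/\bar a''$ there.
\end{lemma}

\begin{proof}
Let $U=(u-\kappa)/(1-u)$, so that $1+U=\theta/(1-u)$ and $U\bar U=\kappa$.
The equations $a'=0$ and $\bar a'=0$ read
\begin{equation}\label{eq:cusp}
 q\bar U(2+\bar U)+h=fu^2,\qquad qU(2+U)+\bar h=\bar f\bar u^2.
\end{equation}
The product of the right-hand sides is $\kappa^2f\bar f$.
The product of the left-hand sides is
\[
 \Pi(u)=\Pi_0+2\kappa q^2(U+\bar U)+qhU(2+U)+q\bar h\bar U(2+\bar U),\qquad \Pi_0=h\bar h+\kappa q^2(4+\kappa).
\]
At $u=u_1$ we have $U,\bar U>0$, since $\kappa<u_1\le u_2<1$.
The first equation of~\eqref{eq:cusp} holds there.
The second holds with $\le$, because on $(0,1)$ its left side increases and its right side decreases.
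Hence $\kappa^2f\bar f\ge\Pi(u_1)>\Pi_0>h\bar h$.

If $\operatorname{Re}u<0$, then $|1+U|<1$ and $|1+\bar U|<1$.
So $U$, $\bar U$, $U(2+U)$ and $\bar U(2+\bar U)$ have negative real parts, and $\operatorname{Re}\Pi(u)<\Pi_0$.
Such a $u$ is not a common zero.
Among the positive zeros, only $u_1$ and $u_2$ can coincide.

Finally, let $\vartheta=u\,\partial/\partial u$.
In the Laurent expansion of $a$ for $|u|>\kappa$, the terms other than those in $u,1,u^{-1}$ are negative multiples of $u^{-n}$ with $n\ge2$.
So $(\vartheta^3-\vartheta)a>0$ for $u>\kappa$.
Also $a''(u_1)<0$, since $a'$ changes sign from positive to negative at $u_1$.
Hence $3+ua'''/a''=\vartheta^3a/\vartheta^2a<0$ at $u_1$.
The bar changes $\vartheta$ into $-\vartheta$, so $3+u\bar a'''/\bar a''>0$ at $u_2$.
\end{proof}

\paragraph{Deformations.}

From now on, tangent vectors $\delta$ to $\M$ and differentials of functions on $\M$ are taken at fixed $x$ and $y$, so they live in dimension three.
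A tangent vector acts on $a$ and $p$ at fixed $u$.
Write $\mathbf a=(a,\bar a)\tr$ and $\mathbf p=(p,\bar p)\tr$.
Since $G=\gamma+xE_{11}+yE_{12}$, Equation~\eqref{eq:linear} becomes
\begin{equation}\label{eq:c}
 \mathbf p+\Lambda\mathbf a=\mathbf c,\qquad\text{where } \mathbf c=(x,y)\tr+\Lambda(\gamma,\bar\gamma)\tr.
\end{equation}

\begin{lemma}\label{lem:deform}
Let $Y_*$ be a subcritical or critical point.
\begin{enumerate}[label=(\roman*)]
\item Near $Y_*$ we have $\dd D=C\,\dd\Lambda$, for an analytic $3\times3$ matrix $C$.
\item If $Y_*$ is subcritical, then $\dd\Lambda$ is invertible at $Y_*$.
\item If $Y_*$ is critical, then the kernel of $\dd\Lambda$ at $Y_*$ is spanned by a vector $\delta_*$ with $\delta_*(\det\dd\Lambda)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
To a tangent vector $\delta$ at a point near $Y_*$, associate the rational form $\Omega=(\delta p\,a'-\delta a\,p')\,\dd u$ and the analogous form $\bar\Omega$ built from $\bar a$ and $\bar p$.
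Thus $\Omega/(a'\dd u)$ is the variation of $p$ at fixed $a$.
By~\eqref{eq:atone} and~\eqref{eq:atinfty},
\begin{equation}\label{eq:Omega}
 \Omega=(\delta D_{11}\,a+O(a^2))\,a'\dd u\ \text{ at } u=1,\qquad
 \Omega=(-\delta\gamma\,a^{-2}+O(a^{-3}))\,a'\dd u\ \text{ at } u=\infty.
\end{equation}
So $\Omega$ is regular at $\infty$ and vanishes at $1$.
Likewise, $\bar\Omega$ is regular at $0$ and vanishes at $\kappa$.
Since $\Lambda$ is symmetric, \eqref{eq:c} gives
\[
 \Omega+\bar\Omega=Q'\dd u,\qquad\text{where } Q=\delta\mathbf c\tr\mathbf a-\tfrac12\mathbf a\tr(\delta\Lambda)\mathbf a.
\]

For any polynomial $Q$ in $a,\bar a$ of degree at most two and without constant term, let $F_Q$ be the sum of its polar parts at $u=0$ and $u=\kappa$, and let $\bar F_Q=Q-F_Q$.
Let $\mathcal Q$ be the space of those $Q$ for which $F_Q'(1)=\bar F_Q'(\kappa)=0$.
A form without poles on the sphere is zero.
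Hence, for the polynomial associated to $\delta$, we have $\Omega=F_Q'\dd u$, $\bar\Omega=\bar F_Q'\dd u$ and $Q\in\mathcal Q$.

For a linear polynomial $Q=s_1fa/\psi+s_2\bar f\bar a/\bar\psi$, the two conditions defining $\mathcal Q$ are
\[
 hs_1+\kappa\bar fs_2=0,\qquad \kappa fs_1+\bar hs_2=0.
\]
Their determinant is non-zero by Lemma~\ref{lem:cusp}.
So $\dim\mathcal Q=3$, and an element of $\mathcal Q$ is a linear function of its quadratic part, with coefficients analytic near $Y_*$.
In particular, $\delta\mathbf c$, $\Omega$ and $\bar\Omega$ are such functions of $\delta\Lambda$.
By~\eqref{eq:Omega}, so are $\delta D_{11}$, $\delta D_{22}$ and $\delta\gamma$.
So is $\delta D_{12}$, because~\eqref{eq:R} gives
\[
 y\Lambda_{12}D_{12}=(1-\gamma)\det\Lambda+\Lambda_{22}(1+xD_{11}).
\]
This proves (i).

Suppose that $\delta\Lambda=0$ at $Y_*$.
Then $\delta\mathbf c=0$ and $\Omega=0$.
By~\eqref{eq:c}, there is a rational function $\chi(u)$ with $\delta a=\chi a'$ and $\delta\bar a=\chi\bar a'$.
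The poles $0,\infty$ and the simple zero $1$ of $a$ do not move, so $\chi(0)=\chi(1)=0$ and $\chi=O(u)$ at infinity.
Also $\chi$ is regular at $\kappa$, which is a simple zero of $\bar a$.
Any finite pole of $\chi$ is therefore a common zero of $a'$ and $\bar a'$.
By Lemma~\ref{lem:cusp}, $\chi=0$ in the subcritical case, and $\chi$ is a multiple of $u(u-1)/(u-u_1)$ in the critical case.
If $\chi=0$, then $\delta\mathbf a=\delta\mathbf p=0$.
This forces $\delta=0$, since $\kappa$, $\psi$, $f/\psi$ and their conjugates can be read off from the poles of $\mathbf a$ and $\mathbf p$.
We have proved (ii), and that the kernel in (iii) has dimension at most one.

We next claim that $Q\mapsto F_Q$ is injective on $\mathcal Q$.
Suppose that $F_Q=0$, and use~\eqref{eq:c} to write $Q$ as a quadratic polynomial in $\bar a$ and $\bar p$.
At $u=0$, the function $\bar a$ has a pole and $\bar p$ vanishes; at $u=\kappa$ the roles are reversed.
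Regularity at both points leaves only $Q=s\bar a\bar p+\text{const}$.
Near $\kappa$ we have $\bar a\bar p=y+\bar a+O(\bar a^2)$, so $\bar F_Q'(\kappa)=0$ gives $s=0$.
This proves the claim.

Comparing dimensions, the $F_Q$ with $Q\in\mathcal Q$ are all the rational functions $F$ with poles only at $0$ and $\kappa$, of order at most two, such that $F(\infty)=F'(1)=0$.
One of them is $(1-1/u)^2-1$, whose derivative does not vanish at $u_1$.
Hence $F_Q'(u_1)$ defines a non-zero linear form $L$ on the symmetric matrices $\delta\Lambda$, depending analytically on the point of $\M$.
Evaluating $\Omega$ at $u_1$ gives
\begin{equation}\label{eq:L}
 L(\delta\Lambda)=\Lambda_{12}\,\bar a'(u_1)\,(\delta a)(u_1).
\end{equation}

At a critical point the right-hand side is zero for every $\delta$, so $\dd\Lambda$ has a non-zero kernel vector $\delta_*$.
Write its function $\chi$ as $\chi_{-1}/(u-u_1)+\chi_0+\cdots$, with $\chi_{-1}\ne0$.
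Then
\[
 (\delta_*a)(u_1)=\chi_{-1}a''\ne0,\qquad \delta_*u_1=-\chi_0-\chi_{-1}\frac{a'''}{2a''},
\]
and the same formula with $\bar a$ gives $\delta_*u_2$.
By Lemma~\ref{lem:cusp}, $\delta_*(u_2-u_1)\ne0$.
Near $Y_*$, the quantity $\bar a'(u_1)$ is $u_2-u_1$ times a non-vanishing function.
So~\eqref{eq:L} reads
\begin{equation}\label{eq:L2}
 L(\dd\Lambda)=(u_2-u_1)\,\omega,
\end{equation}
where $\omega$ is an analytic 1-form with $\omega(\delta_*)\ne0$.
Complete $L$ to a basis by two constant linear forms $L_1,L_2$.
At $Y_*$, the common kernel of $L_1(\dd\Lambda)$ and $L_2(\dd\Lambda)$ is spanned by $\delta_*$, so $\omega\wedge L_1(\dd\Lambda)\wedge L_2(\dd\Lambda)\neq0$.
Thus $\det\dd\Lambda$ is $u_2-u_1$ times a non-vanishing function, which proves (iii).
\end{proof}

\subsection{The dominant singularity}

\paragraph{A removable pole.}

Both terms in the definition of $R$ can be infinite inside the domain of convergence of $H$, namely when $xyz^2=1$.
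To deal with this, put $\Sigma=X+D^{-1}$.
Then $R=\Sigma^{-1}-\Lambda^{-1}$, and so
\begin{equation}\label{eq:Sigma}
 (I-\Sigma R)\Lambda=\Sigma,\qquad (I-\Sigma R)(I+\Lambda R)=I.
\end{equation}
Note also that~\eqref{eq:RH} extends by analytic continuation along any path of smooth points of $\M$ from the origin, as long as $D$ is analytic and stays in the open domain of convergence of $H$.

\begin{lemma}\label{lem:removable}
Let $Y_*$ be admissible with $\det D\ne0$.
If $R$ is analytic at a sequence of points tending to $Y_*$ and is bounded on this sequence, then $R$ is analytic at $Y_*$.
\end{lemma}

\begin{proof}
Let $J=\det\Sigma/\det\Lambda=\det(I-\Sigma R)$.
Then $JR=(\operatorname{adj}\Sigma-J\operatorname{adj}\Lambda)/\det\Lambda$.
By~\eqref{eq:Lambda}, the only possible polar divisor of $J$ or $JR$ through $Y_*$ is $\{e=0\}$.
This divisor is given by $q=1+h+\bar h$ and
\[
 (1+k)^2(1+h)(1+\bar h)=k^2(x+h)(y+\bar h),
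\]
so it is irreducible.
To show that it is not polar, it suffices to find one point of it at which $R$ and $\Sigma$ are analytic.

Take $x=y$ large and $r=\bar r=0$, and increase $k$ from $0$ until $q=1$, that is, until $e=0$.
Along this path $q+k(k+2)q^2=k^2x^2$, so $k=O(1/x)$, $D_{12}=k+O(x^{-2})$ and $D_{ii}=O(x^{-3})$.
A 3-connected map with $n$ edges has at most $2n/3$ vertices.
Hence, for large $x$, the path stays in the domain of convergence of $H$, and $R$ is analytic at its endpoint.
So is $\Sigma$, since there $k\sim1/x$ and $\det D\ne0$.

Thus $J$ and $JR$ are analytic at $Y_*$.
Since $J\det(I+\Lambda R)=1$, the boundedness assumption gives $J(Y_*)\ne0$.
\end{proof}

\paragraph{Following the solution.}

Fix $x,y>0$, and let $Y(z)\in\M$ be the solution of $D=(0,z,0)$ given by Theorem~\ref{th:exact}.
As $z\downarrow0$ we have $k\sim z$, $q\sim xyz^2$ and $h\sim\bar h\sim x^2y^2z^6$.
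Moreover, $u_2$ tends to the root in $(0,1)$ of $x(1-u)^{-2}=x+u^{-2}$, and by symmetry $\kappa/u_1$ has a positive limit.
So $Y(z)$ is subcritical for small $z>0$.

Let $\rho$ be the supremum of the $z_0$ such that $Y$ continues analytically along $(0,z_0)$ and, for every $z$ in this interval, $Y(z)$ is subcritical and $H$ converges near $(0,z,0)$.
We shall see that $\rho=\rho(x,y)$.

\begin{proposition}\label{prop:radius}
The number $\rho$ is finite, and $Y(z)$ tends to a critical point $Y_*$ as $z\uparrow\rho$.
At $Y_*$, the matrix $C$ is invertible and $R$ is analytic.
\end{proposition}

\begin{proof}
Let $K=I+DX$ and $\Gamma=(I+\Lambda R)D^{-1}$.
Differentiating $\Lambda^{-1}=\Sigma^{-1}-R$ gives
\begin{equation}\label{eq:dLambda}
 \delta\Lambda=-\Gamma\bigl(\delta D-K(\delta R)K\tr\bigr)\Gamma\tr.
\end{equation}
By continuity, this holds at $Y(z)$ for all $z\in(0,\rho)$, even when $e=0$.
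There, \eqref{eq:RH} expresses $R$ as a function of $D$, whose Jacobian matrix $\partial R/\partial D$ is non-negative and non-decreasing in $z$.
Since
\[
 K=\begin{pmatrix}1&yz\\xz&1\end{pmatrix},
\]
the linear map $Z\mapsto KZK\tr$ has a $3\times3$ matrix with positive entries.
Hence the map $\mathcal B_z\colon\delta D\mapsto K(\delta R)K\tr$ has a non-negative matrix.

By Lemma~\ref{lem:deform}(ii) and~\eqref{eq:dLambda}, $I-\mathcal B_z$ is invertible for $0<z<\rho$.
The spectral radius of $\mathcal B_z$ is continuous in $z$, tends to $0$ with $z$, and is an eigenvalue by the Perron--Frobenius theorem.
It is therefore less than $1$, and $\operatorname{trace}\mathcal B_z<3$.
One diagonal entry is at least $(1+xyz^2)(1-(1+z)^{-2})$, so $\rho<\infty$.
Every entry of $\partial R/\partial D$ occurs in the trace with a positive coefficient.
Thus $\partial R/\partial D$, and with it $R$, has a finite limit as $z\uparrow\rho$.

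We now bound $Y(z)$.
All the terms of $\Theta$ are positive, so $r=\Theta$ implies
\[
 3xr^2+2km<1,\qquad r>k^2y\bar r,
\]
and the conjugate inequalities hold too.
Hence $r$ and $\bar r$ are bounded, $\psi,\bar\psi>1/2$, and $k^4xy<1$.
By~\eqref{eq:M}, $q\le k^2f\bar f$ is bounded.
Since $Y(z)$ is algebraic and bounded, it has a limit $Y_*$.

This limit is admissible.
First, $\Xi\ge0$ gives $k\ge\rho>0$ at $Y_*$.
If $r=0$ there, then $\Theta=0$ forces $q=0$, hence $h=\bar h=g=\bar g=0$, contradicting~\eqref{eq:M}.
If $g=0$, then $e=1+\bar h>0$, so $E_{11}=0$ and $E_{12}>0$.
But the first entry of $(E+R)(I+XD)=D$ gives in the limit
\[
 E_{11}+R_{11}+y\rho\,(E_{12}+R_{12})=0,
\]
which is impossible because $R_{11},R_{12}\ge0$.
The same arguments apply to $\bar r$ and $\bar g$.

By continuity, $u_1\le u_2$ at $Y_*$.
By Lemma~\ref{lem:removable}, $R$ is analytic there.
For $z<\rho$ close to $\rho$, the matrix $C$ is the inverse of the map $\delta D\mapsto\delta\Lambda$ in~\eqref{eq:dLambda}.
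This map stays bounded, so $C$ is invertible at $Y_*$.

Suppose that $Y_*$ is subcritical.
Then $\dd D=C\,\dd\Lambda$ is invertible along the whole path, including its endpoint.
So $Y$ continues past $\rho$ through subcritical points.
Moreover, by~\eqref{eq:RH}, $H$ continues analytically to a neighbourhood of $\{0\}\times[0,\rho+\varepsilon]\times\{0\}$ for some $\varepsilon>0$.
Pringsheim's theorem, applied to $z\mapsto H_{ij}(\varepsilon'z,z,\varepsilon'z)$ with $\varepsilon'>0$ small, shows that $H$ converges near this segment.
This contradicts the definition of $\rho$.
\end{proof}

\paragraph{The singular expansion.}

\begin{proposition}\label{prop:expansion}
The function $\rho(x,y)$ is analytic for $x,y>0$.
Near each point $(x,y,\rho(x,y))$ there are analytic functions $T_0$ and $T_1$ of three complex variables, with $T_1>0$ at that point, such that
\begin{equation}\label{eq:singular}
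 T=T_0+T_1\cdot\Bigl(1-\frac z{\rho(x,y)}\Bigr)^{3/2}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{The map $D$ has a fold.}
Since $C$ is invertible, Lemma~\ref{lem:deform}(iii) also holds for $\dd D$.
Choose linear coordinates $(D^{(1)},D^{(2)},D^{(3)})$ such that $\dd D^{(1)}$ and $\dd D^{(2)}$ are independent at $Y_*$.
On the curve through $Y_*$ along which $x,y,D^{(1)},D^{(2)}$ are constant, $D^{(3)}$ has a non-degenerate critical point.
By the Morse lemma with parameters, there are real analytic coordinates $(x,y,D^{(1)},D^{(2)},\xi)$ on $\M$ near $Y_*$, and an analytic function $\sigma(x,y,D)$ with $\partial\sigma/\partial D^{(3)}=\pm1$, such that $\sigma=\xi^2$ on $\M$.
We choose the sign of $\xi$ so that $\xi>0$ at $Y(z)$ for $z<\rho$.

\emph{There is no term in $\sigma^{1/2}$.}
On $\{\xi=0\}$ we have $\partial_\xi D=0$, hence $\partial_\xi\Lambda=0$.
The function $\det\Lambda$ does not vanish identically on $\{\xi=0\}$.
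Otherwise both it and its differential would vanish at $Y_*$, which contradicts~\eqref{eq:Lambda}, since $\partial e/\partial k<0$ by~\eqref{eq:dq}.
From $R=\Sigma^{-1}-\Lambda^{-1}$ we then get $\partial_\xi R=0$ on a dense subset of $\{\xi=0\}$, hence on all of it.
Separating even and odd parts in $\xi$ gives
\begin{equation}\label{eq:Hsing}
 H=H^0+H^1\sigma^{3/2},
\end{equation}
where the matrices $H^0$ and $H^1$ are analytic in $(x,y,D)$.

\emph{The matrix $H^1$ is non-zero at $Y_*$.}
Suppose the contrary, and move from $Y_*$ along the $\xi$-axis.
Then $D$ and $R$ have no terms in $\xi$ or $\xi^3$.
The same holds for $\Lambda=(I-\Sigma R)^{-1}\Sigma$, by~\eqref{eq:Sigma}, for $\gamma=1+(D-R(I+XD))_{11}$ and $\bar\gamma$, and hence for $\mathbf c$.
In the proof of Lemma~\ref{lem:deform}, the polynomial associated to $\delta=\partial_\xi$ is therefore $\xi Q_\xi$, where $Q_\xi\in\mathcal Q$ and the coefficients of $Q_\xi$ are those of $Q_0$ up to $O(\xi^2)$.

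Write $F=F_{Q_\xi}$ and $\bar F=\bar F_{Q_\xi}$.
Dividing~\eqref{eq:L2} by $\xi$ shows that $F'(u_1)\ne0$ at $\xi=0$.
Let $\chi$ correspond to $\delta_*=\partial_\xi$, and let $\mathcal D$ be the derivation $\partial_\xi-\chi\,\partial_u$ at $\xi=0$.
It annihilates $a$ and $\bar a$, so $\mathcal DF+\mathcal D\bar F=0$.
The function $\mathcal DF$ is regular at $1$ and $\infty$, and $\mathcal D\bar F$ is regular at $0$ and $\kappa$.
Thus $\mathcal DF$ has exactly one pole on the sphere, a simple one at $u_1$, and is a M\"obius transformation.
But $F=F(1)+O(a^2)$ near $u=1$ for every $\xi$, so the derivative of $\mathcal DF$ vanishes at $u=1$.
This is a contradiction.

\emph{The $z$-axis is transversal to the fold.}
Let $\mu,\nu\in\{11,12,22\}$, and let $\sigma_\mu$ be the value of $\partial\sigma/\partial D_\mu$ at $(0,\rho,0)$.
As $z\uparrow\rho$, Equation~\eqref{eq:Hsing} gives
\[
 \sqrt\sigma\,\frac{\partial^2H}{\partial D_\mu\partial D_\nu}(0,z,0)\longrightarrow\frac34\,\sigma_\mu\sigma_\nu H^1.
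\]
The left-hand side has non-negative entries.
Hence so has $H^1$, and $\sigma_\mu\sigma_\nu\ge0$ for all $\mu,\nu$.
Since $\sigma=\xi^2$, we also have $\sum_\mu\sigma_\mu\,\partial D_\mu/\partial k=0$ at $Y_*$, in the coordinates $(k,r,\bar r)$.
By~\eqref{eq:dq} and the positivity of the terms of $\Theta$,
\[
 \frac{\partial D_{11}}{\partial k}=-\frac1{\psi^2}\frac{\partial\Theta}{\partial k}<0,
\]
and similarly for $D_{22}$.
So $\sigma_{12}=0$ would force $\sigma_{11}=\sigma_{22}=0$, which is excluded.
Thus $\sigma_{12}\ne0$.

\emph{Conclusion.}
By~\eqref{eq:gradient}, $x\,\partial H_{11}/\partial D_{12}=2y\,\partial H_{12}/\partial D_{11}$.
Comparing the terms in $\sqrt\sigma$ gives $xH^1_{11}\sigma_{12}=2yH^1_{12}\sigma_{11}$ at $Y_*$, and likewise with the colours exchanged.
If $H^1_{12}$ vanished, then so would $H^1$.
Hence $H^1_{12}>0$.

Solving $\sigma(x,y,(0,z,0))=0$ for $z$ and using~\eqref{eq:TH}, we obtain~\eqref{eq:singular} with an analytic function in place of $\rho(x,y)$.
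For nearby real $x,y$, this function is the first positive singularity of $T$.
By Pringsheim's theorem, it is the radius of convergence.
\end{proof}

\subsection{Estimating the coefficients}

We shall use two families of 3-connected bipartite maps, and call $(i,j,n)$ the \emph{type} of a map.
The prism over a $2N$-gon has type $(2N,2N,6N)$.
The vertex--face incidence graph of a simple triangulation with $N\ge4$ vertices has type $(2N-4,N,6N-12)$ or $(N,2N-4,6N-12)$.
To see that it is 3-connected, remove two of its vertices.
Each remaining face-vertex keeps a neighbour.
Two remaining vertices that are adjacent in the triangulation are still joined through a face, unless the two faces at their edge were removed.
Finally, the triangulation stays connected after removing two vertices or one edge.

\paragraph{There is no other dominant singularity.}

The first part of the next proof adapts the insertion argument of Bender, Gao and Richmond~\cite{BGR92} to weighted maps.

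\begin{lemma}\label{lem:aperiodic}
Let $x,y>0$ and $\rho=\rho(x,y)$.
There is $c>0$ such that $T$ continues analytically to a neighbourhood of the set of points
\[
 (x\ee^{\ii\phi_1},y\ee^{\ii\phi_2},z\ee^{\ii\phi_3}),\qquad \phi\in[-\pi,\pi]^3\setminus\{0\},\quad 0\le z\le\rho(1+c|\phi|^2).
\]
\end{lemma}

\begin{proof}
A \emph{filling} is a 3-connected bipartite map with 18 or 19 edges and a quadrangular root face.
Let $P(x,y,z)$ be the generating polynomial of fillings.
The types $(6,6,18)$, $(6,5,18)$ and $(5,6,18)$ occur in the two families above.
Adding a long diagonal to a hexagon of the hexagonal prism gives the type $(6,6,19)$.
So $P$ has pairs of monomials with ratios $x$, $y$ and $z$.
Hence there is $c_1>0$ such that, for $\rho/2\le z\le2\rho$,
\begin{equation}\label{eq:eta}
 \eta:=\frac{|P(x\ee^{\ii\phi_1},y\ee^{\ii\phi_2},z\ee^{\ii\phi_3})|}{P(x,y,z)}\le1-c_1|\phi|^2.
\end{equation}

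The inside of a cycle is the side that does not contain the root face.
A \emph{slot} is a 4-cycle whose inside consists of four quadrangles surrounding a second 4-cycle, as in the cube, with a filling glued into the second cycle.
With its inside, a slot is a 3-connected graph with 26 or 27 edges.

Distinct slots have disjoint insides.
Indeed, a path through the inside of a slot between two boundary vertices has length at least three.
A 4-cycle with edges both strictly inside and strictly outside the slot would therefore create a double edge.
Nor can one slot contain another: two distinct 4-cycles share at most two edges, so the inner slot would have at most 25 edges.
Consequently, changing the filling of a slot does not change the set of slots.
It also preserves 3-connectivity: after two vertices are removed, the rest of the slot is connected, and every remaining outside vertex can reach it from the outside.

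Let $T_n=[z^n]T(x,y,z)$, which is $O(\rho^{-n})$ because $T(x,y,\rho)<\infty$.
Let $T_n^-$ be the contribution to $T_n$ of the maps with at most $\varepsilon n$ slots.
We claim that $T_n^-=O(2^{-\varepsilon n}\rho^{-n})$ if $\varepsilon>0$ is small enough.

The boundary of a face of degree $d$ contains $\lfloor d/4\rfloor\ge d/6$ disjoint paths on four vertices.
This gives at least $n/3$ sites in a map with $n$ edges.
Choose $N=\lceil\varepsilon n\rceil$ of them.
At each, draw in the face a copy of a fixed slot with 26 edges and vertex weight $w$, and join its boundary to the path by four disjoint edges respecting the colours.
The result is a 3-connected bipartite map with $n+30N$ edges.
Each of its slots is old, or is one of the inserted ones, or contains one of the at most $4N$ faces bordering the inserted ones.
If we started with at most $\varepsilon n$ slots, there are now at most $6N$.
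The original map and the chosen sites are determined by the set of inserted slots.
Therefore
\[
 \binom{\lceil n/3\rceil}{N}w^N\,T_n^-\le2^{6N}\,T_{n+30N}=O\bigl(2^{6N}\rho^{-n-30N}\bigr).
\]
For large $n$, the binomial coefficient is at least $(4\varepsilon)^{-N}$.
The claim follows by taking $\varepsilon<\min(1/4,w\rho^{30}/512)$.

Now group together the maps that differ only in their fillings.
A class with $s$ slots contributes a monomial times $P^s$ to $T$.
At the point considered, the sum of the absolute values of these contributions is thus at most
\[
 \sum_n\bigl(T_n^-+\eta^{\varepsilon n}T_n\bigr)z^n.
\]
By the claim and~\eqref{eq:eta}, this converges geometrically for $z\le\rho(1+c|\phi|^2)$, if $c$ is small.
Since $i,j\le n$, the grouped series converges uniformly in a complex neighbourhood of the point.
It gives the required continuation.
\end{proof}

\paragraph{End of the proof.}

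By Proposition~\ref{prop:expansion}, $\Psi$ is analytic.
For small real $\phi_1,\phi_2$, the point $z=\rho(x\ee^{\ii\phi_1},y\ee^{\ii\phi_2})$ is a singularity of $T(x\ee^{\ii\phi_1},y\ee^{\ii\phi_2},z)$.
By Lemma~\ref{lem:aperiodic}, its modulus is at least $\rho(x,y)(1+c(\phi_1^2+\phi_2^2))$.
Expanding to second order shows that $\Psi''$ is positive definite.

Let $\Psi_0(s)=\max\{\mu\cdot s\colon\mu\in\overline{\mathcal T}\}$.
There are at most $12^n$ maps with $n$ edges~\cite{T63}, so $\Psi\le\Psi_0+\log12$.
The densities of prisms and incidence graphs tend to the three corners of $\mathcal T$, so $\Psi\ge\Psi_0$.
For $\mu\in\mathcal T$, the function $\Psi(s)-\mu\cdot s$ therefore tends to infinity with $|s|$, and has a unique critical point.
For $\mu\notin\overline{\mathcal T}$, this convex function is unbounded below and has none.
Since $\nabla\Psi$ is an injective local diffeomorphism, its image is open, and hence equal to $\mathcal T$.
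This proves (i).

Fix $x,y>0$.
By Proposition~\ref{prop:expansion}, Lemma~\ref{lem:aperiodic} and compactness, there is $\varepsilon>0$ with the following property.
For $(x',y')$ in a small complex neighbourhood of $(x,y)$, the function $\zeta\mapsto T(x',y',\zeta\rho(x',y'))$ is analytic in the disc $|\zeta|<1+\varepsilon$ slit along $[1,\infty)$, and has the expansion~\eqref{eq:singular} at $\zeta=1$.
The transfer theorem~\cite[Chapters VI.3 and IX.7]{FS09} gives, uniformly in this neighbourhood,
\begin{equation}\label{eq:quasi}
 [z^n]T(x',y',z)=t(x',y')\,n^{-5/2}\rho(x',y')^{-n}\bigl(1+O(1/n)\bigr),\qquad t=\frac{3\,T_1|_{z=\rho}}{4\sqrt\pi}.
\end{equation}
This proves (ii).

For (iii), let $s=(\log x,\log y)$ satisfy $\nabla\Psi(s)=(i/n,j/n)$.
Cauchy's formula gives
\[
 t_{i,j,n}\,x^iy^j=\frac1{4\pi^2}\int_{[-\pi,\pi]^2}\ee^{-\ii(i\phi_1+j\phi_2)}\,[z^n]T(x\ee^{\ii\phi_1},y\ee^{\ii\phi_2},z)\,\dd\phi_1\dd\phi_2.
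\]
Outside a small fixed neighbourhood of $\phi=0$, Lemma~\ref{lem:aperiodic} shows that the integrand is exponentially smaller than $\rho^{-n}$.
Inside it, by~\eqref{eq:quasi} and the choice of $s$, the integrand is
\[
 t(x,y)\,n^{-5/2}\rho^{-n}\exp\Bigl(-\frac n2\phi\tr\Psi''(s)\phi+O(n|\phi|^3)\Bigr)\bigl(1+O(|\phi|+1/n)\bigr).
\]
Rescaling $\phi$ by $\sqrt n$ and applying dominated convergence gives the stated formula.
All these estimates are locally uniform in $(x,y)$.
By (i), a compact subset of $\mathcal T$ corresponds to a compact set of pairs $(x,y)$, so the formula is uniform as claimed.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remarks}\label{sec:conclude}

When $x=y$, the critical point is easy to compute.
By symmetry $u_1u_2=\kappa$, so $u_1=u_2=s$ with $\kappa=s^2$.
Equations~\eqref{eq:cusp} and~\eqref{eq:M2} become
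\begin{equation}\label{eq:sym}
 (1+s)^2q=s^2f+g,\qquad (1-s)^2e=s^2f-g.
\end{equation}
They are linear in $h$ and $q$, and give
\[
 k=\frac{s^2}{1-s^2},\qquad h=\frac{(1-s)^2(2+s)-2s^3x}{6s},\qquad q=\frac{2s^3(2-s)x-(1-s)^3(1+s)}{6s^2}.
\]
It remains to solve the single equation $r=\Theta$ for $s$, and then $\rho(x,x)=D_{12}$.
For $x=1$, one finds numerically $s\approx0.57398$ and $\rho\approx0.41501$, in agreement with~\eqref{eq:NRR}.

Two other values of $x$ give the enumeration by vertices and by faces.
By duality, the latter is also the enumeration of 3-connected Eulerian maps by vertices.

\begin{theorem}\label{th:vf}
As $N\to\infty$, the numbers of rooted 3-connected bipartite maps with $N$ vertices and with $N$ faces are asymptotic to
\[
 c_{\rm v}\,N^{-5/2}\gamma_{\rm v}^N\qquad\text{and}\qquad c_{\rm f}\,N^{-5/2}\gamma_{\rm f}^N,
\]
respectively, where $c_{\rm v},c_{\rm f}>0$.
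The constant $\gamma_{\rm v}\approx4.93$ is defined by $\rho(1/\gamma_{\rm v},1/\gamma_{\rm v})=1$, and
\[
 \gamma_{\rm f}=\frac4{s^2(3+2s)}\approx8.217,
\]
where $s\approx0.36159$ is the smallest positive root of $2s^5+7s^4+6s^3-4s^2-8s+3$.
\end{theorem}

\begin{proof}
The two generating functions are $T(w,w,1)$ and $w^2T(1/w,1/w,w)$.
By Theorem~\ref{th:main}(i), the derivative of $-\log\rho(x,x)$ with respect to $\log x$ lies in $(1/2,2/3)$.
Hence each of the equations $\rho(x,x)=1$ and $x\rho(x,x)=1$ has a unique positive solution, and this solution is simple.
Proposition~\ref{prop:expansion} gives a singularity of exponent $3/2$ there, and Lemma~\ref{lem:aperiodic} shows that it is the only dominant one.
The transfer theorem yields both estimates, with $\gamma_{\rm f}$ the solution of $x\rho(x,x)=1$.

At this solution $\det\Sigma=0$, so $e=0$ by~\eqref{eq:Sigma} and~\eqref{eq:Lambda}.
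Then $q=2g-1$, and~\eqref{eq:sym} gives
\[
 q=\frac1{s(2+s)},\qquad g=\kappa f=\frac q2(1+s)^2,\qquad \kappa x=\frac{qb}2,\qquad\text{where } b=1+2s+2s^3+s^4.
\]
In~\eqref{eq:expansion} we now have $\beta_1=\beta_2=\kappa f$, so $D_{11}=0$ reads $x(\kappa x-\alpha_2)-\alpha_1^2=x(\kappa x-\alpha_1)^2$.
Substituting $\alpha_1=q(b-4s)/2$ and $\alpha_2=\alpha_1+qs^2(2+4s-b)/2$, this reduces to
\[
 (3+2s)\,b=8s(2+s).
\]
This is the stated quintic, and it gives $x=4/(s^2(3+2s))$.
Finally, $h=(q-1)/2>0$ forces $s<\sqrt2-1$, and the quintic is decreasing on $(0,\sqrt2-1)$.
\end{proof}

Theorem~\ref{th:main} does not cover sequences for which $(i/n,j/n)$ tends to the boundary of $\mathcal T$.
The three sides correspond to quadrangulations and to maps in which all vertices of one colour have degree three.
For arbitrary polyhedra, Bender and Wormald~\cite{BW88} gave a formula that is uniform up to the boundary.
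We have not proved its bipartite analogue.

\paragraph{Note.}

Numerically, Theorem~\ref{th:exact} gives $T(1,1,\rho)/\rho\approx0.00010$.
The value $0.000104$ given for $T(1,1,\rho)$ in the arXiv version of~\cite{NRR24} thus appears to refer to the series $T(1,1,z)/z$.
If so, the constant in~\eqref{eq:NRR} is $0.00412\,\rho\approx0.00171$ rather than $0.00412$.
This is consistent with $t_{25}=1775$, for which $25^{5/2}\rho^{25}t_{25}\approx0.0016$.
None of our proofs depends on this numerical observation.

\end{document}
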